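# The bounded approximation property and interpolation of the essential norm without dyadic cubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marín proved that an order continuous Banach function lattice over a space of homogeneous type has the bounded approximation property whenever the Hardy–Littlewood maximal operator is bounded on it. He deduced an interpolation theorem for the essential norm. We give a short, self-contained proof of both theorems. The approximating operators are defined by listing countably many balls and averaging, at each point, over the smallest of the first $n$ balls that contains it. The proof uses no dyadic cubes, differentiation theorem, weak type estimate or doubling condition, and it gives smaller constants.

## 1. Setting and results

### Setting

Let $d$ be a quasi-distance on $\Sigma$, with $d(x,y)\le A_0(d(x,z)+d(z,y))$, whose balls are open. Let $\mu$ be a regular Borel measure with $0<\mu(B)<\infty$ for every ball $B$. If $\mu$ is also doubling, this is a space of homogeneous type in the sense of [8]. We do not assume doubling. Regularity is used in its usual form (see also Remark 2):

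**(R)** If $A$ is a measurable subset of a ball $B$, there are closed sets $F$ and open sets $U$ with $F\subset A\subset U\subset B$ and $\mu(U\setminus F)$ arbitrarily small.

The maximal operator is
$$
Mf(x)=\sup_{B\ni x}\frac1{\mu(B)}\int_B|f|\,d\mu .
$$

A *Banach function lattice* is a Banach space $E$ of measurable functions, modulo null sets, such that $g\in E$ and $|f|\le |g|$ imply $f\in E$ and $\|f\|\le\|g\|$. It is *order continuous* if $f_n\in E$ and $f_n\downarrow0$ a.e. imply $\|f_n\|\to0$. We call $E$ *admissible* if it is order continuous and $M$ is bounded on it, and we then write
$$
m_E=\|M\|_{E\to E}.
$$
As usual, two lattices over $(\Sigma,\mu)$ form a couple through their inclusions in the space of measurable functions.

A Banach space has the *bounded approximation property* (BAP) with constant $\lambda$ if its identity can be approximated, uniformly on each compact set, by finite rank operators of norm at most $\lambda$. The *essential norm* $\|T\|^{\rm ess}$ is the distance from $T$ to the compact operators.

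For a bounded set $H$ in a Banach space, let $\chi(H)$ be the infimum of all $r>0$ such that finitely many balls of radius $r$ cover $H$. For an operator $T$, let $\chi(T)$ be the value of $\chi$ on the image of the unit ball. If $K$ is compact, that image lies within distance $\|T-K\|$ of a compact set. Hence
$$
\chi(T)\le\|T\|^{\rm ess}. \tag{1}
$$

### Results

**Theorem 1.** *There are finite rank linear operators $P_n$, defined on all functions integrable on balls and depending only on $(\Sigma,d,\mu)$, with the following property. For every admissible $E$ we have $\|P_n\|_{E\to E}\le m_E$, and for every nonempty bounded set $H\subset E$,*
$$
\limsup_{n\to\infty}\ \sup_{f\in H}\|f-P_nf\|_E\le(1+m_E)\,\chi(H). \tag{2}
$$
*In particular, $P_n\to I$ uniformly on compact sets, and $E$ has the BAP with constant $m_E$.*

Let $(X_0,X_1)$ and $(Y_0,Y_1)$ be compatible Banach couples with intermediate spaces $X$ and $Y$. An *operator of couples* is a linear map $X_0+X_1\to Y_0+Y_1$ with bounded restrictions $X_i\to Y_i$ for $i=0,1$. Let $\Phi:[0,\infty)^2\to[0,\infty)$ be continuous and non-decreasing in each variable. We call $(X,Y)$ a *$\Phi$-interpolation pair* if every operator of couples $S$ maps $X$ into $Y$ and
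$$
\|S\|_{X\to Y}\le\Phi\big(\|S\|_{X_0\to Y_0},\|S\|_{X_1\to Y_1}\big). \tag{3}
$$

**Theorem 2.** *Let $Y_0,Y_1$ be admissible, let $(X,Y)$ be a $\Phi$-interpolation pair, and put $c_i=1+m_{Y_i}$. Every operator of couples $T$ satisfies*
$$
\begin{aligned}
\|T\|^{\rm ess}_{X\to Y}
&\le\Phi\big(c_0\,\chi(T:X_0\to Y_0),\ c_1\,\chi(T:X_1\to Y_1)\big)\\
&\le\Phi\big(c_0\|T\|^{\rm ess}_{X_0\to Y_0},\ c_1\|T\|^{\rm ess}_{X_1\to Y_1}\big).
\end{aligned}
$$

### Previous work

The best previous results known to us in this generality are Marín's [8, Theorems 4.3 and 5.3]. For doubling $\mu$, he proves the BAP with constant $C_\Sigma m_E$, where $C_\Sigma\ge1$ compares the dyadic maximal operator with $M$. He proves the inequality between essential norms with $2+C_\Sigma m_{Y_i}$ in place of $c_i$, assuming in addition that $Y$ is a function lattice on which $M$ is bounded. His proof relies on three external results:

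- the construction of dyadic cubes by Christ [4] and Hytönen–Kairema [5];
- the comparison of the two maximal operators [5, Corollary 7.4];
- the dyadic Lebesgue differentiation theorem [2, Corollary 2.6].

Aydoğdu, Gogatishvili, Sawano and Takesako [3] prove a related approximation theorem, also using Christ's cubes. Pustylnik [10] gave qualitative results on interpolation of compactness in spaces of measurable functions. Aksoy and Tylli [1] estimated the essential norm under real interpolation, assuming approximation conditions.

### What is new

The contribution is a proof that needs none of the three external results and quotes no theorem in their place. It rests on two observations.

1. The averaging sets need not be nested or disjoint. Any countable supply of small balls will do, and the resulting operators are dominated by $M$ by definition.
2. The assumed bound for $M$ on $E$ already forces convergence, through the pointwise inequality (7) below.

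As by-products, the doubling condition and the extra hypotheses on $Y$ disappear, and the constants decrease.

The remaining ideas are classical. Deducing convergence from a maximal inequality is a standard device of differentiation theory. The finite net argument is familiar from measures of noncompactness; see Lebow–Schechter [7]. Interpolating $(I-P_n)T$ goes back to Krasnosel'skiĭ [6] and Persson [9], was made quantitative by Teixeira–Edmunds [11], and is also the last step in [8].

## 2. Proof of Theorem 1

### Step 1. The operators

For each integer $k\ge1$, choose a maximal set of points with mutual distances at least $1/k$. This set is countable: the balls of radius $1/(2A_0k)$ about its points are disjoint and have positive measure, and $\mu$ is $\sigma$-finite. By maximality, the balls of radius $1/k$ about its points cover $\Sigma$. List these covering balls, for all $k$ together, as $B_1,B_2,\dots$, each with its assigned radius.

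For $x\in B_1\cup\dots\cup B_n$, let $S_n(x)$ be the ball of least radius among those of $B_1,\dots,B_n$ that contain $x$, taking the first in case of a tie. Put
$$
P_nf(x)=\frac1{\mu(S_n(x))}\int_{S_n(x)}f\,d\mu ,
$$
and put $P_nf(x)=0$ for all other $x$.

The balls $B_1,\dots,B_n$ cut $\Sigma$ into at most $2^n$ Borel pieces, and $P_nf$ is constant on each. Thus the linear operator $P_n$ has finite rank. Every point lies in listed balls of arbitrarily small radius, and a ball of radius $r$ has diameter at most $2A_0r$. Therefore
$$
|P_nf|\le Mf,\qquad \operatorname{diam}S_n(x)\to0\quad\text{for every }x\in\Sigma. \tag{4}
$$

### Step 2. Elementary facts about $E$

Fix an admissible $E$, which we may assume is nonzero, and write $m=m_E$. For $f\in E$ and any ball $B$,
$$
\Big(\frac1{\mu(B)}\int_B|f|\,d\mu\Big)\mathbf 1_B\le Mf\in E .
$$
So $f$ is integrable on balls, and (4) gives $\|P_n\|_{E\to E}\le m$. Taking $f\ne0$ and $B$ large shows that $E$ contains the indicator of every bounded measurable set. Call a finite linear combination of such indicators a *step function*.

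Order continuity gives the reverse Fatou inequality:
$$
|h_n|\le h\in E\ \text{ for all }n
\quad\Longrightarrow\quad
\limsup_n\|h_n\|\le\big\|\limsup_n|h_n|\big\|. \tag{5}
$$
Indeed, $g_n=\sup_{k\ge n}|h_k|$ decreases to $g=\limsup_n|h_n|$, so $\|h_n\|\le\|g\|+\|g_n-g\|\to\|g\|$.

Every $f\in E$ is a pointwise limit of step functions $s_n$ with $|s_n|\le|f|$. Applying (5) to $f-s_n$ shows that step functions are dense in $E$.

### Step 3. Convergence on step functions

We claim that
$$
\|s-P_ns\|\to0\quad\text{for every step function }s. \tag{6}
$$
By linearity, we may take $s=\mathbf 1_A$ with $A$ bounded. Choose $F\subset A\subset U$ as in (R), and put $N=U\setminus F$.

Every point $x$ has an open neighbourhood on which
$$
|\mathbf 1_A(x)-\mathbf 1_A(\cdot)|\le\mathbf 1_N .
$$
Namely, take $U$ if $x\in A$, and $\Sigma\setminus F$ if $x\notin A$. By (4), $S_n(x)$ lies in this neighbourhood for all large $n$. Averaging over $S_n(x)$ gives
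$$
\limsup_n|\mathbf 1_A-P_n\mathbf 1_A|\le M\mathbf 1_N\quad\text{everywhere}. \tag{7}
$$
Since $|\mathbf 1_A-P_n\mathbf 1_A|\le\mathbf 1_A+M\mathbf 1_A\in E$, inequality (5) yields
$$
\limsup_n\|\mathbf 1_A-P_n\mathbf 1_A\|\le m\|\mathbf 1_N\| .
$$

The right side can be made arbitrarily small. To see this, use (R) to choose $F_k,U_k$ with $\mu(U_k\setminus F_k)\to0$. Passing to finite unions and intersections, we may assume that $F_k$ increases and $U_k$ decreases. Then $\mathbf 1_{U_k\setminus F_k}\downarrow0$ a.e., so its norm tends to zero by order continuity. This proves (6).

### Step 4. Bounded sets

Let $r>\chi(H)$. By density, there are step functions $s_1,\dots,s_J$ such that every $f\in H$ is within distance $r$ of one of them. Since $\|I-P_n\|\le1+m$,
$$
\sup_{f\in H}\|f-P_nf\|\le(1+m)r+\max_{j\le J}\|s_j-P_ns_j\| .
$$
The last term tends to zero by (6). Letting $r\downarrow\chi(H)$ proves (2). Compact sets have $\chi(H)=0$, which gives the final assertion of the theorem. ∎

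## 3. Proof of Theorem 2

The same operator $P_n$ is bounded on both $Y_0$ and $Y_1$, so $P_nT$ is an operator of couples. By (3), it maps $X$ boundedly into $Y$. It has finite rank, so it is compact. Applying (3) to $T-P_nT$ gives, for every $n$,
$$
\|T\|^{\rm ess}_{X\to Y}\le\|T-P_nT\|_{X\to Y}
\le\Phi\big(\|T-P_nT\|_{X_0\to Y_0},\ \|T-P_nT\|_{X_1\to Y_1}\big).
$$
Now apply (2) in $Y_i$ to the image under $T$ of the unit ball of $X_i$:
$$
\limsup_n\|T-P_nT\|_{X_i\to Y_i}\le c_i\,\chi(T:X_i\to Y_i),\qquad i=0,1.
$$
Since $\Phi$ is continuous and non-decreasing in each variable, letting $n\to\infty$ proves the first inequality of the theorem. The second follows from (1). ∎

## 4. Two remarks on the formulation in [8]

**Remark 1 (the dyadic operators).** Besides the BAP, [8, Theorem 4.3] records that the particular dyadic operators used there converge to the identity uniformly on compact sets. Our argument proves this too.

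Steps 2–4 use only that the $P_n$ are linear, that $P_nf(x)$ is eventually an average over a set $S_n(x)\ni x$, and the two properties in (4). For the operators of [8], $S_n(x)$ is the cube of generation $n$ containing $x$ once $n$ is large. Its diameter tends to zero, and $|P_nf|\le C_\Sigma Mf$ by the definition of $C_\Sigma$. The same steps therefore give (2) with $C_\Sigma m_E$ in place of $m_E$, again without a differentiation theorem.

**Remark 2 (the meaning of "regular").** Property (R) is immediate from inner and outer regularity. It also holds under the weaker convention that $\mu$ is Borel regular, so that each measurable $A\subset B$ lies between two Borel sets of the same measure. We recall the standard argument.

Let $\nu=\mu(\,\cdot\cap B)$, a finite measure. Consider the sets that lie between a closed set and an open set whose difference has arbitrarily small $\nu$-measure. They form a $\sigma$-algebra. It contains every closed set $F$, because $F$ is the decreasing intersection of the open sets $\bigcup_{x\in F}B(x,1/k)$. Hence it contains all Borel sets, and therefore $A$. Intersecting the open set with $B$ gives (R).
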